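\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\quot}{/\!\!/}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\e}{\varepsilon}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Cohomological descent by a tensor identity]{Cohomological descent
for a morphism of stacks by a tensor identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
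We give a short proof of Elagin's criterion: for a flat representable
morphism of stacks $p\colon X\to S$, pull-back identifies the derived
category of $S$ with the category of descent data in the derived category
of $X$ exactly when $\O_S\to Rp_*\O_X$ splits. The proof uses neither monads
nor comonads. It rests on the fact that every descent datum becomes
effective after tensoring with $Rp_*\O_X$. Perfect complexes, bounded
coherent complexes and equivariant derived categories are covered as well.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-coherent sheaves can be glued along a quasi-compact faithfully flat
morphism $p\colon X\to S$. Namely, a sheaf on $S$ amounts to a sheaf $F$ on
$X$ with an isomorphism $\theta\colon p_1^*F\to p_2^*F$ on $X\times_SX$ such
that $p_{23}^*\theta\circ p_{12}^*\theta=p_{13}^*\theta$. Such pairs
$(F,\theta)$ make sense for objects $F$ of the unbounded derived category
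$\D(X)$ too. They form a category $\D(X)/p$, and one asks whether the
comparison functor $\Phi\colon\D(S)\to\D(X)/p$ is still an equivalence. When
$S$ is the quotient stack $X\quot G$, the question is whether an object of
$\D(X)$ with an action of $G$ is the same thing as an object of the
equivariant derived category.

The answer was found by Elagin~\cite[Th.~7.3 and~9.6]{El}.

\smallskip
{\bf Theorem~\ref{th_main}.} For a flat representable morphism $p$, the
functor $\Phi$ is an equivalence if and only if $\O_S\to Rp_*\O_X$ has a left
inverse in $\D(S)$. In that case perfect complexes descend too, and so do
bounded coherent complexes if $X$ and $S$ are Noetherian.

\smallskip
{\bf Theorem~\ref{th_equiv}.} If a linearly reductive affine group $G$ acts
on a scheme $X$, then the equivariant derived category $\D^G(X)$ is
equivalent to the category $\D(X)^G$ of objects of $\D(X)$ with a $G$-action.

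\smallskip
Our aim is a simpler proof of the first theorem; the second is a corollary.
Put $A=Rp_*\O_X$. With no splitting assumption, every descent datum satisfies
the \emph{tensor identity}
\begin{equation}\label{eq_tensor}
(F,\theta)\otimes A\cong\Phi(Rp_*F).
\end{equation}
The isomorphism is $\theta$ itself, read through an adjunction, and its
compatibility with the gluing data is the cocycle condition. If $\O_S$ is a
direct summand of $A$, then \eqref{eq_tensor} exhibits $(F,\theta)$ as a
direct summand of an object coming from $S$. The same adjunction shows that
$\Phi$ is fully faithful, and it only remains to split an idempotent.

The earlier proofs that we know have two stages. The first identifies
$\D(X)/p$ with the category of comodules over the comonad $p^*Rp_*$. This is
the B\'enabou--Roubaud theorem~\cite{BR}, \cite[Prop.~4.2]{El}; see
Kahn~\cite{Ka} for a detailed proof and Lucatelli Nunes~\cite{LN} for a
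$2$-categorical one. In a direct verification one matches the cocycle
condition with coassociativity by composing base change morphisms, and
invertibility of $\theta$ with the counit axiom by restricting to diagonals.
The second stage proves that $p^*$ is comonadic. Elagin obtains this from
Beck's theorem and a lemma on retracts of contractible equalizers. Related
general results are due to Mesablishvili~\cite{Me} and, for triangulated
categories, to Balmer~\cite{Ba}. The shortest version of this stage known to
us is Chen's~\cite[Prop.~3.5]{Ch}, written in the dual form. It avoids Beck's
theorem by passing separability from the functor to the monad, and from the
monad to the forgetful functor on its modules.

Here Proposition~\ref{prop_main}, which contains one cocycle computation,
replaces both the B\'enabou--Roubaud theorem and the comonadicity criterion.
No second descent category is introduced, and no comultiplication, equalizer
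or diagonal appears. The geometric input is the same as in~\cite{El}: flat
base change and the projection formula. We use the tensor product throughout,
so we do not recover the abstract comonadicity theorems just cited.

Several ideas are borrowed. For $p\colon\Spec\k\to(\Spec\k)\quot G$,
formula~\eqref{eq_tensor} is the classical isomorphism
$V\otimes\k[G]\cong V_{\mathrm{triv}}\otimes\k[G]$ of
representations~\cite[I.3.6--3.7]{Ja}. Combining such an isomorphism with a
splitting is a familiar device in the theory of Hopf modules, see
Doi~\cite{Do} and Schneider~\cite{Sc}. Concluding by means of retracts and
idempotents is as in~\cite{Ch}. The short arguments for necessity, for the
finiteness conditions and for the equivariant corollary are adapted
from~\cite{El}; they are given in full.

Section~\ref{s2} fixes notation and states the facts about derived categories
that we use. Section~\ref{s3} contains the whole proof of the criterion.
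Section~\ref{s4} treats group actions and shows by an example that the word
``affine'' in Theorem~\ref{th_equiv} cannot be omitted.

\section{Derived categories of stacks and descent data}\label{s2}

All stacks are algebraic, quasi-compact and quasi-separated. This covers all
stacks and schemes allowed in~\cite[Sect.~6]{El}. For a stack $X$, let
$\D(X)$ be the unbounded derived category of complexes of $\O_X$-modules with
quasi-coherent cohomology. It contains the full subcategory $\D^{\perf}(X)$
of perfect complexes and, for Noetherian $X$, the full subcategory
$\D^b_{\coh}(X)$ of complexes with bounded coherent cohomology. Membership in
either is tested on a smooth covering by an affine scheme, and is preserved
by flat pull-back.

From now on $\otimes$, $f^*$ and $f_*$ denote derived functors. Pull-backs
commute with direct sums and are coherently compatible with composition and
with $\otimes$. As usual, the corresponding canonical isomorphisms are
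written as equalities. Flat pull-backs commute with taking cohomology
sheaves. For a representable morphism $p\colon X\to S$, the functor $p^*$ has
the right adjoint $p_*$, with counit $\e_F\colon p^*p_*F\to F$. We need four
standard facts.

\begin{itemize}
\item[(F1)] \emph{Projection formula}~\cite[Cor.~4.12]{HR}. For representable
$p$, $H\in\D(S)$ and $F\in\D(X)$, the morphism
$H\otimes p_*F\to p_*(p^*H\otimes F)$ adjoint to $1\otimes\e_F$ is
invertible.
\item[(F2)] \emph{Flat base change}~\cite[Th.~2.6]{HR}. Let $p$ be
representable, let $t\colon T\to S$ be flat, and let $x$, $q$ be the
projections of $X\times_ST$ to $X$, $T$. Then the morphism
$t^*p_*F\to q_*x^*F$ adjoint to
$x^*\e_F\colon q^*t^*p_*F=x^*p^*p_*F\to x^*F$ is invertible.
\item[(F3)] Idempotents split in a triangulated category with countable
direct sums~\cite[Prop.~3.2]{BN}, in particular in $\D(S)$.
\item[(F4)] On a quasi-compact quasi-separated algebraic space $Y$, an object
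$M\in\D(Y)$ is perfect if and only if $\Hom(M,-)$ commutes with direct
sums~\cite[Sect.~4]{HR}.
\end{itemize}
(In~\cite{HR}, facts (F1) and (F2) are proved for concentrated morphisms,
which include all representable morphisms between our stacks.)

Fix $S$, and call a stack with a flat representable morphism to $S$ an
\emph{$S$-stack}. Between two $S$-morphisms of $S$-stacks there is at most
one $2$-isomorphism over $S$. Hence $S$-stacks can be treated as an ordinary
category, with final object $S$ and product $\times_S$. For $H\in\D(S)$ and
an $S$-stack $T$, let $H_T$ be the pull-back of $H$ to $T$. Thus
$u^*H_T=H_{T'}$ for any $S$-morphism $u\colon T'\to T$. For $N\in\D(T)$ we
abbreviate $N\otimes H_T$ to $N\otimes H$, and likewise for morphisms.

Let $p\colon X\to S$ be an $S$-stack. Write $X^n$ for its $n$-th power over
$S$, and $p_i\colon X^2\to X$, $p_{ij}\colon X^3\to X^2$ for the projections.

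\begin{definition}
A \emph{descent datum} is an object $F\in\D(X)$ with an isomorphism
$\theta\colon p_1^*F\to p_2^*F$ such that
$p_{23}^*\theta\circ p_{12}^*\theta=p_{13}^*\theta$. A morphism
$(F,\theta)\to(F',\theta')$ is a morphism $f\colon F\to F'$ with
$\theta'\circ p_1^*f=p_2^*f\circ\theta$. This defines the category $\D(X)/p$.
Requiring $F$ to lie in $\D^{\perf}(X)$ or in $\D^b_{\coh}(X)$ gives the full
subcategories $\D^{\perf}(X)/p$ and $\D^b_{\coh}(X)/p$.
\end{definition}

The \emph{comparison functor} $\Phi\colon\D(S)\to\D(X)/p$ sends $H$ to
$p^*H$, glued by the identity of $H_{X^2}$. So a morphism
$\Phi(H)\to\Phi(H')$ is a morphism $f\colon p^*H\to p^*H'$ with
$p_1^*f=p_2^*f$.

A descent datum can be tensored with an object $H\in\D(S)$:
$$(F,\theta)\otimes H=(F\otimes H,\theta\otimes1).$$
This is a functor of $H$ with values in $\D(X)/p$, because $\theta\otimes1$
commutes with $1\otimes a$ for any morphism $a$ in $\D(S)$. It sends $\O_S$
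to $(F,\theta)$.

\section{The descent criterion for stacks}\label{s3}

Let $p\colon X\to S$ be flat and representable. Put $A=p_*\O_X$ and let
$\eta\colon\O_S\to A$ be the natural morphism.

\begin{lemma}\label{lemma_flat}
Let $T$ be an $S$-stack, and let $x$, $q$ be the projections of $X\times_ST$
to $X$, $T$. For $M,N\in\D(T)$ and $F\in\D(X)$, the formula
$$g^\flat=(1\otimes x^*\e_F)\circ q^*g$$
defines a bijection
$\Hom(M,N\otimes p_*F)\to\Hom(q^*M,q^*N\otimes x^*F)$.
\end{lemma}

\begin{proof}
By (F2), and (F1) applied to $q$, we have isomorphisms
$$N\otimes(p_*F)_T\to N\otimes q_*x^*F\to q_*(q^*N\otimes x^*F).$$
By their definitions, the composite $\kappa$ is adjoint to
$1\otimes x^*\e_F$. Hence $g^\flat$ is the morphism adjoint to
$\kappa\circ g$.
\end{proof}

We need only the cases $N=\O_T$ and $F=\O_X$:
\begin{align}
\Hom(M,(p_*F)_T)&\xra{\ \sim\ }\Hom(q^*M,x^*F),\label{eq_B}\\
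\Hom(M,N\otimes A)&\xra{\ \sim\ }\Hom(q^*M,q^*N).\label{eq_P}
\end{align}
Let $g\colon M\to N\otimes A$, $h\colon N\to N'$ and $h'\colon M'\to M$ be
morphisms in $\D(T)$, and let $u\colon T'\to T$ be a flat morphism of
$S$-stacks. The bijection~\eqref{eq_P} satisfies
\begin{align}
(u^*g)^\flat&=(1\times u)^*(g^\flat),\tag{a}\label{ra}\\
((h\otimes1)\circ g\circ h')^\flat&=q^*h\circ g^\flat\circ q^*h',
\tag{b}\label{rb}\\
(h\otimes\eta)^\flat&=q^*h.\tag{c}\label{rc}
\end{align}
These rules are read off from the formula for $g^\flat$, which involves only
pull-backs, tensor products and the fixed morphism $\e_{\O_X}$.
For~\eqref{rc} one uses the adjunction identity $\e_{\O_X}\circ p^*\eta=1$.

The next statement says that morphisms and objects both descend after
tensoring with $A$.

\begin{proposition}\label{prop_main}
Let $p$ be any flat representable morphism.
\begin{enumerate}
\item For every $f\colon\Phi(H)\to\Phi(H')$ there is a morphism
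$g\colon H\to H'\otimes A$ in $\D(S)$ with $p^*g=f\otimes\eta$.
\item For every descent datum $(F,\theta)$ there is an isomorphism
$\Phi(p_*F)\cong(F,\theta)\otimes A$ in $\D(X)/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Using~\eqref{eq_P} for $T=S$, define $g$ by $g^\flat=f$. Now take $T=X$,
so that $x=p_1$ and $q=p_2$. By~\eqref{ra} and~\eqref{rc},
$$(p^*g)^\flat=p_1^*f=p_2^*f=(f\otimes\eta)^\flat.$$
Hence $p^*g=f\otimes\eta$.

2. Using~\eqref{eq_P} for $T=X$, define $w\colon p^*p_*F\to F\otimes A$ by
$$w^\flat=\theta\circ p_1^*\e_F.$$
For any $g\colon M\to p^*p_*F$ in $\D(X)$, rule~\eqref{rb} gives
$$(w\circ g)^\flat=\theta\circ p_1^*\e_F\circ p_2^*g=\theta\circ g^\flat,$$
where $g^\flat$ is taken in the sense of~\eqref{eq_B}. Thus the
bijections~\eqref{eq_B} and~\eqref{eq_P} turn composition with $w$ into
composition with the isomorphism $\theta$. By Yoneda's lemma, $w$ is
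invertible.

It remains to see that $w$ respects the gluing data, that is,
$(\theta\otimes1)\circ p_1^*w=p_2^*w$. Apply~\eqref{eq_P} for $T=X^2$. Here
$x\colon X^3\to X$ is the first projection, $q=p_{23}$, $1\times p_1=p_{12}$
and $1\times p_2=p_{13}$. By~\eqref{ra} and~\eqref{rb},
\begin{align*}
((\theta\otimes1)\circ p_1^*w)^\flat
&=p_{23}^*\theta\circ p_{12}^*(w^\flat)
=p_{23}^*\theta\circ p_{12}^*\theta\circ x^*\e_F,\\
(p_2^*w)^\flat&=p_{13}^*(w^\flat)=p_{13}^*\theta\circ x^*\e_F.
\end{align*}
The right-hand sides agree by the cocycle condition.
\end{proof}

\begin{theorem}[Elagin]\label{th_main}
Let $p\colon X\to S$ be a flat representable morphism of quasi-compact
quasi-separated algebraic stacks. The functor $\Phi\colon\D(S)\to\D(X)/p$ is
an equivalence if and only if $\eta\colon\O_S\to Rp_*\O_X$ has a left inverse
in $\D(S)$. In that case $\Phi$ restricts to an equivalence
$\D^{\perf}(S)\to\D^{\perf}(X)/p$ and, if $X$ and $S$ are Noetherian, to an
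equivalence $\D^b_{\coh}(S)\to\D^b_{\coh}(X)/p$.
\end{theorem}

\begin{proof}
Suppose that $\lambda\colon A\to\O_S$ satisfies $\lambda\eta=1$.

\emph{$\Phi$ is faithful.} If $p^*h=0$, then $h\otimes\eta=0$ by~\eqref{rc}
for $T=S$. So $h=(1\otimes\lambda)\circ(h\otimes\eta)=0$.

\emph{$\Phi$ is full.} For $f$ and $g$ as in Proposition~\ref{prop_main}.1,
$$f=(1\otimes\lambda)\circ(f\otimes\eta)=p^*((1\otimes\lambda)\circ g).$$

\emph{$\Phi$ is essentially surjective.} The morphisms $1\otimes\eta$ and
$1\otimes\lambda$ make a descent datum $\FF=(F,\theta)$ a retract of
$\FF\otimes A$. By Proposition~\ref{prop_main}.2, $\FF$ is therefore the
image of an idempotent endomorphism of $\Phi(p_*F)$. As $\Phi$ is fully
faithful, this endomorphism is $\Phi(e)$ for an idempotent $e$ of $p_*F$.
By~(F3), $e$ has an image $H$, and then $\Phi(H)\cong\FF$.

Conversely, suppose that $\Phi$ is an equivalence; then $p^*$ is faithful.
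Take a distinguished triangle $K\xra{k}\O_S\xra{\eta}A\to K[1]$. Since
$\eta k=0$ and $p^*\eta$ has the left inverse $\e_{\O_X}$, we get $p^*k=0$.
Hence $k=0$, and $\eta$ has a left inverse.

Finally, if $\Phi$ is an equivalence, its two restrictions are fully
faithful. They are essentially surjective by Lemma~\ref{lemma_finite} below.
\end{proof}

\begin{lemma}\label{lemma_finite}
Suppose that $\eta$ has a left inverse, and let $H\in\D(S)$. If $p^*H$ is
perfect, so is $H$. If $X$ and $S$ are Noetherian and
$p^*H\in\D^b_{\coh}(X)$, then $H\in\D^b_{\coh}(S)$.
\end{lemma}

\begin{proof}
Choose a smooth covering $T=\Spec R\to S$; it suffices to prove the
assertions for $H_T$. The algebraic space $Y=X\times_ST$ is quasi-compact,
quasi-separated, and smooth of finite type over $X$, and $q^*H_T=x^*p^*H$.
By~\eqref{eq_P}, for any $M\in\D(T)$ the functor $\Hom(M,-)$ is a direct
summand of
$$\Hom(M,-\otimes A)\cong\Hom(q^*M,q^*(-)).$$
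If $p^*H$ is perfect, then for $M=H_T$ the last functor commutes with direct
sums, by~(F4) on $Y$. So does its summand, and $H_T$ is perfect by~(F4)
on~$T$.

The same splitting shows that $q^*M=0$ implies $M=0$. Being exact on
$R$-modules, $q^*$ therefore preserves strict inclusions. In the Noetherian
case, the sheaves $q^*\HH^i(H_T)=x^*\HH^i(p^*H)$ on the Noetherian space $Y$
are coherent and almost all zero. Hence the $R$-modules $\HH^i(H_T)$ satisfy
the ascending chain condition and are almost all zero.
\end{proof}

\section{Descent for equivariant derived categories}\label{s4}

Let a group scheme $G$ act on a scheme $X$, both of finite type over a
field~$\k$. Let $p\colon X\to S=X\quot G$ be the morphism to the quotient
stack; it is flat and representable. The equivariant derived categories
$\D^G(X)$, $\D^{\perf,G}(X)$ and $\D^{b,G}_{\coh}(X)$ are $\D(S)$,
$\D^{\perf}(S)$ and $\D^b_{\coh}(S)$.

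We have $X^2=G\times X$ and $X^3=G\times G\times X$, and the two morphisms
$X^2\to X$ are the projection and the action. So a descent datum for $p$ is
exactly an object of $\D(X)$ with an action of $G$. Accordingly, the three
descent categories are denoted by $\D(X)^G$, $\D^{\perf}(X)^G$ and
$\D^b_{\coh}(X)^G$. The group $G$ is \emph{linearly reductive} if all its
rational representations are semisimple.

\begin{theorem}[Elagin]\label{th_equiv}
If $G$ is affine and linearly reductive, the comparison functor gives
equivalences
$$\D^G(X)\cong\D(X)^G,\quad \D^{\perf,G}(X)\cong\D^{\perf}(X)^G,\quad
\D^{b,G}_{\coh}(X)\cong\D^b_{\coh}(X)^G.$$
\end{theorem}

\begin{proof}
Put $BG=(\Spec\k)\quot G$. The morphism $\pi\colon\Spec\k\to BG$ is affine,
so $\O_{BG}\to\pi_*\O$ is the inclusion of representations $\k\to\k[G]$. It
has a left inverse by semisimplicity. The morphism $p$ is the base change of
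$\pi$ along the flat morphism $S\to BG$. By~(F2), the pull-back of
$\O_{BG}\to\pi_*\O$ to $S$ is $\O_S\to p_*\O_X$. The latter thus has a left
inverse, and Theorem~\ref{th_main} applies.
\end{proof}

Affineness is often part of the definition of a linearly reductive group. It
is not written in~\cite[Th.~9.6]{El}, but semisimplicity alone is not enough.

\begin{example}
Let $G$ be an elliptic curve and $X=\Spec\k$, so that $S=BG$. All
representations of $G$ are trivial, hence semisimple. By~(F2), $p^*\eta$ is
the natural morphism $\k\to R\Gamma(G,\O_G)$, whose cone is $\k[-1]$. So the
cone of $\eta$ is $\O_S[-1]$. If $\eta$ had a left inverse, $\O_S$ would be a
direct summand of $A[1]$. This is impossible, since
$\Hom(\O_S,A[1])=\Hom_{\D(X)}(\k,\k[1])=0$. By Theorem~\ref{th_main}, the
comparison functor $\D^G(X)\to\D(X)^G$ is not an equivalence.
\end{example}

\end{document}
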